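\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\tx}{\tilde x}
\newcommand{\Gz}{\Gamma_\zeta}
\newcommand{\Gl}{\Gamma_\zeta^{\mathfrak l}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The Backelin functor: a direct proof]{Standard Whittaker modules of
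quasi-reductive Lie superalgebras and the Backelin functor: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Cheng that the Backelin
functor of a quasi-reductive Lie superalgebra takes Verma modules to standard
Whittaker modules, and simple modules to simple modules or zero. The functor is
computed one eigenspace of a grading operator at a time, and the resulting
question for a Levi subalgebra is settled inside one dual Verma module. The only
fact about Whittaker modules that we quote is the simplicity of Kostant's
modules. In particular, Backelin's theorem for Lie algebras is reproved rather
than used. We also correct the multiplicity formula for non-integral weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Description of Results}

\subsection{Background and motivation}
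Let $\g$ be a finite-dimensional complex Lie superalgebra which is
quasi-reductive, so that $\g_\oa$ is reductive and acts semisimply on $\g_\ob$.
Fix a triangular decomposition
\begin{equation}\label{eq:tri}
\g=\n^-\oplus\h\oplus\n^+
\end{equation}
as in \cite{Ma}, with $\h$ purely even.

For Lie algebras, Kostant \cite{Ko} described the Whittaker modules attached to
a non-singular character of $\n^+$. For a general character, McDowell \cite{Mc}
and Mili\v{c}i\'c--Soergel \cite{MS} studied the standard Whittaker modules,
which are parabolically induced from Kostant's. Their composition factors were
found for integral weights in \cite{MS}, and for all weights by Backelin
\cite{B}, who used a functor defined on the BGG category $\mc O$. Chen \cite{Ch}
carried this over to Lie superalgebras of type I. The general quasi-reductive
case is due to Chen and Cheng \cite[Theorem 1]{CC1}.

\subsection{Setup}\label{sec:setup}
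Our hypotheses are those of \cite[Section 1.2]{CC1}. Let $\zeta$ be a character
of $\n^+_\oa$, and let $\Pi_\zeta$ consist of the simple roots of $\g_\oa$ on
whose root spaces $\zeta$ is nonzero. Let $\fl=\fl_\zeta$ be the Levi subalgebra
of $\g_\oa$ with simple system $\Pi_\zeta$, and put $\n_\zeta=\fl\cap\n^+$. We
assume that $\fl$ is also a Levi subalgebra of $\g$, compatibly with
\eqref{eq:tri}. Thus there is an element $H\in\h$, central in $\fl$, and a
decomposition
\[
\g=\fu^-\oplus\fl\oplus\fu^+,\qquad
\fu^\pm=\bigoplus_{\pm\Real\alpha(H)>0}\g_\alpha\ \subseteq\ \n^\pm .
\]
Note that $\n^+_\oa=\n_\zeta\oplus\fu^+_\oa$ and $\zeta(\fu^+_\oa)=0$. For an
$\fl$-module $N$ we write $\Ind N=U(\g)\otimes_{U(\fl+\fu^+)}N$, with $\fu^+$
acting on $N$ by zero.

Let $\Phi_\zeta$, $W_\zeta$ and $\rho_\fl$ be the root system, Weyl group and
Weyl vector of $\fl$. The dot-action is $w\cdot\la=w(\la+\rho_\fl)-\rho_\fl$. A
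weight $\la$ is \emph{$W_\zeta$-anti-dominant} if
$(\la+\rho_\fl,\alpha^\vee)\notin\Z_{>0}$ for every positive
$\alpha\in\Phi_\zeta$. Neither notion changes if $\rho_\fl$ is replaced by the
Weyl vector of $\g_\oa$.

Put $\tx=x-\zeta(x)$ for $x\in\n^+_\oa$, and let $\chi_\la$ be the central
character of $\fl$ attached to $\la\in\h^*$. \emph{Kostant's module}
$Y(\la,\zeta)$ is the quotient of $U(\fl)$ by the left ideal generated by
$\ker\chi_\la$ and the $\tx$ with $x\in\n_\zeta$. The \emph{standard Whittaker
module} is $M(\la,\zeta)=\Ind Y(\la,\zeta)$. Its unique simple quotient is
denoted by $L(\la,\zeta)$; see Section \ref{sec:std}.

\subsection{Main result}
Let $M(\la)\in\mc O$ be the Verma module of highest weight $\la$, and $L(\la)$
its simple quotient. For $M\in\mc O$ let $\ov M=\prod_\mu M_\mu$ be the product
of its weight spaces. The \emph{Backelin functor} is
\[
\Gz(M)=\{v\in\ov M\mid \text{for each $x\in\n^+_\oa$, some power of $\tx$
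kills $v$}\}.
\]

\begin{thm}\label{thm:main}
Let $\la,\mu\in\h^*$ be arbitrary.
\begin{itemize}
\item[(i)] $\Gz(M(\la))\cong M(\la,\zeta)$.
\item[(ii)] $\Gz(L(\la))\cong L(\la,\zeta)$ if $\la$ is
$W_\zeta$-anti-dominant, and $\Gz(L(\la))=0$ otherwise.
\item[(iii)] With $\nu$ running over the $W_\zeta$-anti-dominant elements of
$W_\zeta\cdot\mu$,
\begin{equation}\label{eq:sum}
[M(\la,\zeta):L(\mu,\zeta)]=\sum_\nu\,[M(\la):L(\nu)].
\end{equation}
In particular, if $\mu$ is $W_\zeta$-anti-dominant and integral for $\fl$, then
\begin{equation}\label{eq:single}
[M(\la,\zeta):L(\mu,\zeta)]=[M(\la):L(\mu)].
\end{equation}
\end{itemize}
\end{thm}

In \cite[Theorem 1]{CC1}, formula \eqref{eq:single} is stated for all
$W_\zeta$-anti-dominant $\la,\mu$. Without a further hypothesis it fails already
for $\mf{sl}(2)$, and \eqref{eq:sum} is the form that holds for all weights; see
Remark \ref{rem:mult}. A sum of this shape appears for type I in
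\cite[Theorem C]{Ch}. We do not treat the categorification results of
\cite{CC1}.

\subsection{Method and earlier proofs}
The proof in \cite[Section 3]{CC1} starts from Backelin's result
\cite[Proposition 6.9]{B}, which is the theorem itself for $\g_\oa$. It embeds
$M(\la,\zeta)$ in $\Gz(M(\la))$, and obtains surjectivity from the filtrations
of tensor products in \cite[Lemma 5.12]{MS}. For simple modules it also uses the
full dual of a Verma module over $\g$ and embeddings of Verma modules.

We need none of this. Our proof, in Section \ref{sec:proof}, rests on two
observations.
\begin{itemize}
\item For $\fl$, the functor takes a dual Verma module to $Y(\la,\zeta)$, which
is dense in the completion. It therefore kills every proper submodule
(Proposition \ref{prop:levi}).
\item A vector of $\Gz(M)$ has only finitely many components in the eigenspaces
of $H$. Hence $\Gz$ is the Backelin functor of $\fl$, applied to each eigenspace
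separately (Proposition \ref{prop:red}).
\end{itemize}
Part (i) then becomes an equality of subspaces of $\ov{M(\la)}$, and Part (ii)
is read off from the top eigenspace. Even and odd roots are handled together.

Several ingredients are known. That restriction to $\fl$ commutes with the
Backelin functor is asserted in the proof of \cite[Proposition 4]{CC1}, and
Proposition \ref{prop:red} makes this precise and proves it. Compatibility with
parabolic induction is proved for $\mf q(n)$ in \cite{CC2}, where an adaptation
to basic classical Lie superalgebras is indicated. It is also recorded for Lie
algebras in \cite{MWY}. Whittaker vectors in full duals of Verma modules go back
to \cite{Ko}, and are used in \cite{BM,BR,CC1}. Lemmas \ref{lem:exact} and
\ref{lem:gen} are classical and could simply be quoted. We prove them so that
the whole argument is visible.

\subsection{Organization}
Section \ref{sec:prelim} lists the quoted facts and proves the two classical
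lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Modules and submodules are $\Z_2$-graded, and a module is identified with its
parity shift. The algebra $\fl$ is itself an instance of Section
\ref{sec:setup}, with $H=0$. Its category, Verma modules, simple modules and
Backelin functor are written $\mc O(\fl)$, $M_\fl(\la)$, $L_\fl(\la)$ and $\Gl$.

\subsection{Category $\mc O$}\label{sec:O}
The category $\mc O$ consists of the finitely generated $\g$-modules that are
$\h$-semisimple and locally $\n^+$-finite. We use the following textbook facts
about reductive Lie algebras \cite[Chapters 1 and 3, Theorem 4.8]{Hu}.
\begin{itemize}
\item Objects of $\mc O$ have finite length and finite-dimensional weight
spaces, and are finitely generated over $U(\n^-)$.
\item The graded dual, twisted by the transpose anti-automorphism, is an exact
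duality on $\mc O$ that fixes the simple modules.
\item A Verma module is simple exactly when its highest weight is anti-dominant.
\item Two weights have the same central character exactly when they lie in one
dot-orbit. Each dot-orbit of the integral Weyl group of a weight contains one
anti-dominant weight, and only one.
\end{itemize}
As $U(\g)$ is finitely generated over $U(\g_\oa)$, each $M\in\mc O$ lies in the
category $\mc O$ of $\g_\oa$. So $M$ has finite length. Moreover, by duality for
$\g_\oa$, the graded dual $M'=\bigoplus_\mu M_\mu^*$ is a finitely generated
right $U(\n^+_\oa)$-module. Its full dual is $\ov M$.

Write $V^c$ for the $c$-eigenspace of $H$ on a module $V$. Under the adjoint
action, $E=U(\fu^-)$ is an $\fl$-module with $E^0=\C$, and its other eigenvalues
have negative real part. For each real $r$, the space
$\bigoplus_{\Real c\ge r}E^c$ is finite-dimensional. Let $F$ be a
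finite-dimensional $(\h+\n^+)$-stable subspace generating $M\in\mc O$. As an
$\fl$-module, $M$ is a quotient of $E\otimes U(\fl)F$, and
$U(\fl)F\in\mc O(\fl)$. Hence every $M^c$ lies in $\mc O(\fl)$, and for each $r$
only finitely many $M^c$ with $\Real c\geq r$ are nonzero.

\subsection{Standard Whittaker modules}\label{sec:std}
The character $\zeta$ is nonzero on each simple root space of $\fl$. The one
result on Whittaker modules that we quote is Kostant's theorem
\cite[Theorem 3.6.1]{Ko} for such characters:
\begin{equation}\label{eq:kostant}
Y(\la,\zeta)\text{ is a simple $\fl$-module for every $\la\in\h^*$.}
\end{equation}
In $M(\la,\zeta)=E\otimes Y(\la,\zeta)$, the $\la(H)$-eigenspace is
$Y(\la,\zeta)$, and all other eigenvalues have smaller real part. This
\emph{top eigenspace} is simple over $\fl$ and generates the module, so every
proper submodule lies in the sum of the other eigenspaces. Therefore
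$M(\la,\zeta)$ has a unique simple quotient $L(\la,\zeta)$, again with top
eigenspace $Y(\la,\zeta)$. It follows that
\begin{equation}\label{eq:iso}
L(\la,\zeta)\cong L(\mu,\zeta)\iff\chi_\la=\chi_\mu\iff\la\in W_\zeta\cdot\mu .
\end{equation}

\subsection{Backelin functor $\Gz$}\label{sec:back}
If $x\in\n^+_\oa$, then $\ad x$ is nilpotent on $\g$. So the generalized kernel
of $\tx$ in any $\g$-module is a submodule, and $\Gz(M)$ is a $\g$-module.

The map $x\mapsto\tx$ is a Lie homomorphism, and it extends to an automorphism
of $U(\n^+_\oa)$. Let $I$ be the image of the augmentation ideal, that is, the
kernel of $\zeta:U(\n^+_\oa)\to\C$. The $k$-th power of the augmentation ideal
is spanned by elements whose weights have height at least $k$. Hence
$\bigcap_kI^k=0$.

Suppose that every $\tx$ acts locally nilpotently on a module $V$, and let
$v\in V$. Then $U(\n^+_\oa)v$ is finite-dimensional by the PBW theorem, and
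$I^kv=0$ for some $k$ by Engel's theorem. Consequently
\begin{equation}\label{eq:dual}
\Gz(M)=\{v\in (M')^*\mid v(M'I^k)=0\text{ for some }k\}.
\end{equation}

The next lemma is due to Backelin \cite{B}. It expresses the Artin--Rees
property \cite{McC}, for which we use the Rees algebra argument of \cite{SW}.

\begin{lem}\label{lem:exact}
The functor $\Gz$ is exact.
\end{lem}

\begin{proof}
Left exactness is clear. Let $M\to N$ be surjective, so that $N'\subseteq M'$.
The algebra $R=\bigoplus_{k\ge0}I^kt^k\subseteq U(\n^+_\oa)[t]$ is generated by
the elements $\tx$ and $\tx t$. They generate a finite-dimensional Lie algebra,
because $\n^+_\oa$ is nilpotent. So $R$ is Noetherian. The submodule
$\bigoplus_j(N'\cap M'I^j)t^j$ of the finitely generated $R$-module
$\bigoplus_jM'I^jt^j$ is therefore generated in degrees at most some $d$. This
gives $N'\cap M'I^{k+d}\subseteq N'I^k$ for all $k$. Hence a functional on $N'$
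that kills $N'I^k$ extends to a functional on $M'$ that kills $M'I^{k+d}$. Now
apply \eqref{eq:dual}.
\end{proof}

\subsection{Whittaker vectors}
For an $\fl$-module $V$, let $Wh_\zeta(V)$ be the common kernel of the $\tx$
with $x\in\n_\zeta$. The following is part of the Kostant--Skryabin equivalence
\cite{Ko,Sk}. The proof is a variant of Skryabin's, and uses his dual bases.

\begin{lem}\label{lem:gen}
Let $V$ be an $\fl$-module on which $\tx$ acts locally nilpotently for every
$x\in\n_\zeta$. Then $Wh_\zeta(V)$ generates $V$.
\end{lem}

\begin{proof}
Grade $\fl=\bigoplus_d\fl(d)$ by the height of roots. Put $V_k=0$ for $k<0$. For
$k\geq0$, let $V_k$ consist of the $v$ with $\tx v\in V_{k-1}$ for all
$x\in\fl(1)$. This filtration is increasing, and it is exhaustive by Section
\ref{sec:back}. Since $\fl(1)$ generates $\n_\zeta$, we have $V_0=Wh_\zeta(V)$
and the first of the two inclusions
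\[
\tx V_k\subseteq V_{k-d}\quad(x\in\fl(d),\ d\geq1),\qquad
yV_k\subseteq V_{k+1-d}\quad(y\in\fl(d),\ d\leq1).
\]
The second follows from the first when $d=1$. For $d\le0$ it follows from
$\tx yv=y\tx v+[x,y]v$, with $x\in\fl(1)$, by descending induction on $d$ and
ascending induction on $k$.

With respect to a non-degenerate invariant form on $\fl$, we have
$\zeta|_{\n_\zeta}=(f,\cdot)$ for a principal nilpotent element $f\in\fl(-1)$.
By $\mf{sl}(2)$-theory, $\ad f$ is injective on $\fl(d)$ for $d\geq1$. So the
pairing $\zeta([x,y])=([f,x],y)$ of $\fl(d)$ with $\fl(1-d)$ has zero kernel in
$\fl(d)$. Take a basis $x_1,\dots,x_m$ of $\n_\zeta$ with $x_i\in\fl(d_i)$ and
$d_1\geq\dots\geq d_m$. Choose $y_i\in\fl(1-d_i)$ such that
$\zeta([x_j,y_i])=\delta_{ij}$ whenever $d_j=d_i$.

On $\gr V$, the elements $\tx_i$ and $y_i$ induce operators $X_i$ and $Y_i$ of
degrees $-d_i$ and $d_i$. For $j\leq i$, the element $z=[x_j,y_i]$ lies in
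$\fl(1+d_j-d_i)\subseteq\n_\zeta$, and $\tilde z$ lowers the filtration by more
than $d_j-d_i$. Hence
\[
[X_j,Y_i]=\zeta(z)=\delta_{ij}\qquad(j\leq i).
\]
Also, $[X_j,X_i]$ is a linear combination of $X_1,\dots,X_{i-1}$. Put
$K_0=\gr V$ and $K_i=\bigcap_{j\leq i}\ker X_j$. Then $X_i$ and $Y_i$ preserve
$K_{i-1}$, and $X_i$ is locally nilpotent. If $v\in K_{i-1}$ and
$X_i^{a+1}v=0$, then $X_i^av\in K_i$, and $X_i^a$ kills
$v-\frac1{a!}Y_i^aX_i^av$. By induction on $a$, we get $K_{i-1}=\C[Y_i]K_i$.
Finally, $K_m=V_0$ by the definition of the filtration. Thus
$\gr V=\C[Y_1]\cdots\C[Y_m]V_0$, and so $V=\C[y_1]\cdots\C[y_m]V_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Levi subalgebra}

\begin{prop}\label{prop:levi}
For every $\la\in\h^*$ we have $\Gl(M_\fl(\la))\cong Y(\la,\zeta)$. The module
$\Gl(L_\fl(\la))$ is isomorphic to $Y(\la,\zeta)$ if $\la$ is
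$W_\zeta$-anti-dominant, and is zero otherwise.
\end{prop}

\begin{proof}
In this proof $I$ denotes the kernel of $\zeta$ in $U(\n_\zeta)$. Let
$D\in\mc O(\fl)$ be the dual of $M_\fl(\la)$. Then $D'\cong U(\n_\zeta)$ as a
right $U(\n_\zeta)$-module, so \eqref{eq:dual} reads
\[
\Gl(D)=\bigcup_k\,\bigl(U(\n_\zeta)/I^k\bigr)^*.
\]
The Whittaker vectors here form the line $(U(\n_\zeta)/I)^*$, which generates
$\Gl(D)$ by Lemma \ref{lem:gen}. The central character is $\chi_\la$. So
$\Gl(D)$ is a nonzero quotient of $Y(\la,\zeta)$, and
$\Gl(D)\cong Y(\la,\zeta)$ by \eqref{eq:kostant}. Since $M_\fl(\la)$ and $D$
have the same composition factors, exactness gives
$\Gl(M_\fl(\la))\cong Y(\la,\zeta)$ as well.

If $\la$ is $W_\zeta$-anti-dominant, then $L_\fl(\la)=D$ and we are done.
Otherwise $L_\fl(\la)$ is a proper submodule of $D$, so some nonzero $a\in D'$
vanishes on it, and hence on its completion. As $\bigcap_kI^k=0$, the element
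$a$ does not vanish on $\Gl(D)$. Thus $\Gl(L_\fl(\la))$ is a proper submodule of
the simple module $\Gl(D)$, and is zero.
\end{proof}

\subsection{Reduction to the Levi subalgebra}

\begin{prop}\label{prop:red}
For every $M\in\mc O$, we have an equality of subspaces of
$\ov M=\prod_c\ov{M^c}$:
\[
\Gz(M)=\bigoplus_{c\in\C}\Gl(M^c).
\]
\end{prop}

\begin{proof}
Let weight vectors $\varphi_1,\dots,\varphi_s$ generate $M'$ over
$U(\n^+_\oa)$. Then $M'$ is spanned by the weight vectors $\varphi_ia$, where
$a$ is a product of root vectors from $\n_\zeta$ and $\fu^+_\oa$. Factors from
$\n_\zeta$ commute with $H$, and factors from $\fu^+_\oa$ lie in $I$. Fix $k$.
The $\varphi_ia$ with fewer than $k$ factors from $\fu^+_\oa$ lie in finitely
many of the spaces $(M^c)'$, and all the others lie in $M'I^k$. Hence
$(M^c)'\subseteq M'I^k$ for all but finitely many $c$. By \eqref{eq:dual}, each
$v\in\Gz(M)$ has only finitely many nonzero components in $\prod_c\ov{M^c}$.
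Each $\ov{M^c}$ is $\fl$-stable, so these components lie in the spaces
$\Gl(M^c)$.

Conversely, let $V=\bigoplus_c\Gl(M^c)$. It is a $\g$-submodule, being the
intersection of the generalized kernels of the $\tx$, $x\in\n_\zeta$, in the
$\g$-module $\bigoplus_c\ov{M^c}$. For real $r$, the space
$\bigoplus_{\Real c\geq r}\Gl(M^c)$ is $\n^+_\oa$-stable, and it has a finite
filtration by the value of $\Real c$. On each subquotient $\fu^+_\oa$ acts by
zero, so every $\tx$ with $x\in\n^+_\oa$ acts locally nilpotently there. The
same is then true on the whole space. Hence $V\subseteq\Gz(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Part {\rm(i)}]
Put $N=M_\fl(\la)$, so that $M(\la)=\Ind N=E\otimes N$. The eigenspaces of $H$
are the $\fl$-modules $E^c\otimes N$. Since $E^c$ is finite-dimensional, their
completions are $E^c\otimes\ov N$. For $x\in\n_\zeta$, the operator $\tx$ acts
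on such a completion as $\ad x\otimes1+1\otimes\tx$. The two summands commute
and the first is nilpotent, so the generalized kernel is that of the second.
Thus $\Gl(E^c\otimes N)=E^c\otimes\Gl(N)$, and Proposition \ref{prop:red} gives
\[
\Gz(M(\la))=E\otimes\Gl(N).
\]
The $\fl$-submodule $1\otimes\Gl(N)$ is killed by $\fu^+$. The resulting
$\g$-homomorphism $\Ind\Gl(N)\to\Gz(M(\la))$ is the identity map of
$E\otimes\Gl(N)$. By Proposition \ref{prop:levi}, its source is isomorphic to
$M(\la,\zeta)$.
\end{proof}

\begin{proof}[Proof of Part {\rm(ii)}]
Write $L=L(\la)$ and $c_0=\la(H)$. Suppose that a nonzero homogeneous vector
$w\in L^c$ is killed by $\fu^+$. Then $L=U(\fu^-)U(\fl)w$, which forces $c=c_0$
and $L^{c_0}=U(\fl)w$. Since $\fu^+L^{c_0}=0$, we conclude that
\begin{equation}\label{eq:top}
\{w\in L\mid\fu^+w=0\}=L^{c_0}\cong L_\fl(\la).
\end{equation}
By Proposition \ref{prop:red}, the $c_0$-eigenspace of $\Gz(L)$ is
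$T=\Gl(L^{c_0})$. By exactness and Part (i), $\Gz(L)$ is a quotient of
$M(\la,\zeta)$, so it is generated by $T$. If $\la$ is not
$W_\zeta$-anti-dominant, then $T=0$ by Proposition \ref{prop:levi}, and
$\Gz(L)=0$.

If $\la$ is $W_\zeta$-anti-dominant, then $T\cong Y(\la,\zeta)$ is simple. Let
$S$ be a nonzero submodule of $\Gz(L)$. Choose an $H$-eigenvector $v\in S$ whose
eigenvalue has maximal real part. Then $\fu^+$ kills $v$. As $\fu^+$ is spanned
by root vectors, it kills each weight component of $v$. By \eqref{eq:top}, these
components lie in $L^{c_0}$, so $v\in T$. Hence $S\supseteq T$, and $S=\Gz(L)$.
Thus $\Gz(L)$ is a simple quotient of $M(\la,\zeta)$, and so it is
$L(\la,\zeta)$.
\end{proof}

\begin{proof}[Proof of Part {\rm(iii)}]
Apply the exact functor $\Gz$ to a composition series of $M(\la)$. By Parts (i)
and (ii), this gives a finite filtration of $M(\la,\zeta)$. Its nonzero
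subquotients are the $L(\nu,\zeta)$, one for each composition factor $L(\nu)$
with $\nu$ $W_\zeta$-anti-dominant. Now \eqref{eq:sum} follows from
\eqref{eq:iso}. If $\mu$ is integral for $\fl$, then $W_\zeta\cdot\mu$ has only
one $W_\zeta$-anti-dominant element, which gives \eqref{eq:single}.
\end{proof}

\begin{rem}\label{rem:mult}
Let $\g=\mf{sl}(2)$ and $\zeta\neq0$, so that $\fl=\g$. Take
$(\la+\rho_\fl,\alpha^\vee)=\frac12$ and $\mu=s_\alpha\cdot\la$. Both weights
are anti-dominant. Here $M(\la,\zeta)=Y(\la,\zeta)\cong L(\mu,\zeta)$, while
$M(\la)=L(\la)\not\cong L(\mu)$. The left side of \eqref{eq:single} is $1$ and
the right side is $0$.

For $W_\zeta$-anti-dominant $\mu$, formula \eqref{eq:single} holds precisely
when the terms $\nu\neq\mu$ of \eqref{eq:sum} vanish. This covers many
non-integral weights too. Let $\Phi$ be the set of roots of $\g$. Assume that
$\mu\in\la+\Z\Phi$, as is necessary for $[M(\la):L(\mu)]\ne0$. Assume also that
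$\Z\Phi\cap\C\Phi_\zeta=\Z\Phi_\zeta$, which holds whenever $\Pi_\zeta$ is part
of a $\Z$-basis of $\Z\Phi$. If $\nu=w\cdot\mu$ contributes to \eqref{eq:sum},
then $\nu-\mu\in\Z\Phi\cap\C\Phi_\zeta=\Z\Phi_\zeta$. So $w$ lies in the
integral Weyl group of $\mu$ for $\fl$. Both weights being anti-dominant, we get
$\nu=\mu$, and \eqref{eq:single} holds.
\end{rem}

\end{document}
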